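# Retrograde condensation of R-charged black branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow the superconducting instability of three-charge black branes in $SO(6)$ gauged supergravity beyond the linear level, analytically and with full backreaction. In the grand canonical ensemble we prove that the quartic Landau coefficient is negative for every choice of the three chemical potentials. The superconducting branch therefore emerges towards higher temperatures, is subdominant to the normal phase and is unstable. This includes the one-charge case, where the transition is known to be continuous at fixed charge density. We classify the additional branches that appear when chemical potentials coincide and show that none is stable. This instability never gives a continuous transition at fixed chemical potentials.

## 1 Introduction

A top-down holographic superconductor has no adjustable couplings, so one may hope for statements that hold across its whole phase diagram. Most of what is known about the condensed phases, however, comes from numerical work in small truncations, and the answers vary from one truncation to the next [2, 3]. Some give a continuous transition. Others give retrograde condensation, in which the hairy black branes extend above the critical temperature and are subdominant.

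Gentle and Withers [1] found a general statement at the linear level. They studied the three-charge black branes [4] in the truncation of $SO(6)$ gauged supergravity to 20 scalars and 15 gauge fields [5]. For all chemical potentials they found numerically that a charged scalar becomes marginal while the background is still locally thermodynamically stable. They left open whether the resulting branch is preferred, both in general and for the extra modes that appear at coincident chemical potentials.

Nonlinear black branes were constructed for one, two and three equal charges by Aprile, Roest and Russo [2]. At fixed charge density the first case has a second order transition and the other two are retrograde. The three-charge solution is also subdominant at fixed chemical potential [6]. Spherical analogues of the other two were constructed and compared across ensembles in [7]. More recent work on this plasma has concerned the charge diffusion instability [8], its competition with dimension-three condensates [9] and striped phases [10]. We know of no determination of the nature of the superconducting branch at general chemical potentials.

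In this paper we determine it. Order the chemical potentials as $\mu_1\ge\mu_2\ge\mu_3\ge0$, with $\mu_1>0$, and let $T_c$ be the temperature at which the scalar charged under the first $U(1)$ becomes marginal. We prove the following.

1. For all chemical potentials, the branch on which this scalar condenses emerges towards $T>T_c$. It has a larger grand potential than the normal phase and is unstable.
2. When $\mu_1=\mu_2$, the same holds for the branch with two equal condensates, for every $\mu_3$. The extra off-diagonal mode of [1] generates a gauge transform of this branch.
3. No branch generated by these marginal modes is stable, including at $\mu_1=\mu_2=\mu_3$.

The first statement may be unexpected. On the strength of [2], the one-charge superconductor is described in [1] as dominant, which would suggest a tricritical line in the space of chemical potentials. We find that its dominance does not survive the change of ensemble, and there is no such line.

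Expansion in the condensate is a standard tool [11, 12]. The difficulty here is that neither $T_c$ nor the marginal mode is known in closed form. We enclose the mode between explicit functions, and then bound the quartic coefficient using a variational principle for the backreaction. All our statements concern the branches near $T_c$.

Section 2 sets up the grand potential and the normal phase, and section 3 bounds the marginal mode. Section 4 gives the Landau expansion. We fix its sign for a single condensate in section 5 and for coincident chemical potentials in section 6, and conclude in section 7. Two appendices contain the quartic action and the estimates.

## 2 Truncation and the normal phase

The 20 scalars form a symmetric unimodular matrix $\mathsf T$. With unit AdS radius, and omitting a Chern–Simons term that plays no role here, the Lagrangian is [5, 1]

$$16\pi G_5\,\mathcal L=\mathcal R-\tfrac14\mathrm{tr}(\mathsf T^{-1}D\mathsf T)^2+\tfrac18\mathrm{tr}(\mathsf T^{-1}F)^2-\mathrm{tr}\,\mathsf T^2+\tfrac12(\mathrm{tr}\,\mathsf T)^2 .$$

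Keeping the $2\times2$ diagonal blocks is a consistent truncation [2, 7]. We take $A^{12}=A_1dt$, $A^{34}=A_2dt$, $A^{56}=A_3dt$, and

$$\mathsf T=Y^{1/3}\,\mathrm{diag}\Big(\frac{e^{\eta_1}}{Y_1},\frac{e^{-\eta_1}}{Y_1},\dots,\frac{e^{-\eta_3}}{Y_3}\Big),\qquad ds^2=-\frac{P\,dt^2}{Y^{2/3}}+Y^{1/3}\Big(\frac{dx^2}{4P}+ds^2_{\mathbb R^3}\Big),$$

where $Y=Y_1Y_2Y_3$ and all functions depend on $x$. The $\eta_I$ are the charged scalars. The horizon is at $x=0$, where $P=A_I=0$. At large $x$ we require

$$Y_I=x+\text{const}+O(1/x),\qquad P/Y=1+O(x^{-2}),\qquad \eta_I=O(1/x),\qquad A_I\to\mu_I ,$$

so that no scalar operator is sourced.

Let $\Omega$ be $16\pi G_5$ times the grand potential density. We include the Gibbons–Hawking term and the superpotential counterterm in the Euclidean action and integrate by parts. This gives

$$\begin{aligned}\Omega={}&\int_0^{x_c}\!dx\sum_I\Big[P\Big(\frac{Y_I''}{Y_I}+\eta_I'^2\Big)-Y_I^2A_I'^2+Y\sinh^2\!\eta_I\Big(\frac1{Y_I^2}-\frac{A_I^2}{P}\Big)-2Y_I\cosh\eta_J\cosh\eta_K\Big]\\&-4\pi T\sqrt{Y(0)}+\Big[2\sum_IY_JY_K\cosh\eta_I-Y'\Big]_{x_c},\qquad x_c\to\infty .\end{aligned}\tag{1}$$

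Here and below $J,K$ are the two indices different from $I$. The Einstein equation lost by our choice of radial gauge is a first integral of the equations following from (1), and the boundary conditions set it to zero.

The normal phase [4] has $\eta_I=0$ and

$$Y_I=y_I\equiv x+b_I,\qquad P=y_1y_2y_3-m(x+r_+^2),\qquad A_I=\mu_I\,x/y_I,$$

where

$$b_I=r_+^2(1+q_I),\qquad m=\frac{b_1b_2b_3}{r_+^2},\qquad \mu_I^2=\frac{q_I\,b_1b_2b_3}{b_I^2},\qquad C\equiv P'(0)=2\pi T\sqrt{b_1b_2b_3}.$$

The $q_I$ are the charge parameters of [1].

### 2.1 The stable branch

For $Y_I=x+b_I$ with arbitrary $b_I$, and $A_I$ as above, (1) reduces to

$$\Omega_0=\sum_{I<J}b_Ib_J-4\pi T\sqrt{b_1b_2b_3}-\sum_I\mu_I^2b_I .$$

The normal phase is a stationary point of $\Omega_0$. Under $b_I\to b_I(1+h_I)$ the second order term is

$$Q[h]=\frac C4\sum_Ih_I^2+\sum_{I<J}\Big(b_Ib_J-\frac C2\Big)h_Ih_J .\tag{2}$$

For $r_+=1$ the Hessian of $Q$ has determinant $\frac12m^2(2-q_1-q_2-q_3+q_1q_2q_3)$. The last factor is the one whose zero marks the thermodynamic instability [1, 13]. It is multilinear, positive at the origin and non-negative at the corners of the unit cube. Since $Q$ is positive at $q_I=0$, it is positive definite whenever all $q_I<1$, and these backgrounds are locally thermodynamically stable.

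We have $\mu_I\propto\sqrt{q_I}/(1+q_I)$. At fixed chemical potentials, the branch that starts at $T=\infty$ can therefore be parametrised by $q\equiv q_1\in(0,1]$, with $q_3\le q_2\le q$. Differentiating at fixed $\mu_I$ shows that decreasing $q$ moves the solution in the direction

$$h_I=\delta\ln b_I\propto1+n_J+n_K,\qquad n_I=\frac{q_I}{1-q_I}.\tag{3}$$

The temperature increases in this direction, because the stationarity of $\Omega_0$ gives $2Q[h]=(C\,\delta T/T)\sum_Ih_I$.

### 2.2 Notation

We use scale invariance to set $b_1=1$, so that $1/(1+q)\le b_3\le b_2\le1$. Write $\mu=\mu_1$ and

$$\sigma=b_2+b_3,\qquad \tau=b_2b_3,\qquad \nu=\tau-\mu^2 .$$

Then $\mu^2=q\tau$ and $C=\sigma-\mu^2$, and

$$1\le\sigma\le1+\tau,\qquad 2\tau\le\sigma\le2(1+q)\tau .$$

The coordinate $z=1/y_1$ runs from the boundary at $z=0$ to the horizon at $z=1$. Dots denote $z$ derivatives, and integrals without limits or measure are $\int_0^1dz$. Define

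$$G_J=1-(1-b_J)z,\qquad G=G_2G_3,\qquad D=1+(\sigma-1)z-\mu^2z^2,$$

$$p=z^4P=z(1-z)D,\qquad R_0=\mu^2(1-z)/D .$$

We will often use

$$\max(1-z,\tfrac13)\,D\le G\le G_J\le D,\qquad D^2\ge\tau .\tag{4}$$

The first chain follows from $D-G_2=b_3z-\mu^2z^2$, its analogue for $G_3$, and

$$G-(1-z)D=z^2[\tau+\mu^2(1-z)],\qquad 3G-D=2(1-z)^2+(2\sigma-1)z(1-z)+(3\tau-C)z^2 .$$

The last inequality holds because $D$ is concave, with $D(0)=1$ and $D(1)=C\ge\sigma-\tau\ge\sqrt\tau$.

## 3 Fluctuations about the normal phase

The charged scalars decouple at quadratic order. For $\eta_1=\phi$ the quadratic part of (1) is

$$E_1=\int_0^\infty(P\phi'^2-V_1\phi^2)\,dx+\lim_{x\to\infty}(x\phi)^2,\qquad V_1=y_2+y_3-\frac{y_2y_3}{y_1}+\frac{YA_1^2}{P},$$

and $E_2$, $E_3$ follow by permutation. This is the mode $\phi^{(-)}_{11}$ of [1]. Setting $\phi=z\psi$ gives

$$E_1=\int\big(p\dot\psi^2-U\psi^2\big),\qquad U=\mu^2z(2z-1)-\tau z+GR_0 .$$

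The boundary conditions say that $\psi$ is regular at both ends. This Sturm–Liouville problem has a discrete spectrum and a simple, positive ground state.

### 3.1 Marginal modes

For a constant $\theta\ge0$, introduce the comparison function $\psi_\theta>0$ with $-\dot\psi_\theta/\psi_\theta=R_\theta\equiv R_0+\theta z/D$. Direct calculation gives

$$\partial_z(p\dot\psi_\theta)+U\psi_\theta=\frac{z\Pi_\theta}{D}\psi_\theta,$$

where

$$\Pi_\theta=(\mu^4-\nu)(1-z)-\nu Cz+\theta(3z-2)D+2\mu^2\theta z(1-z)^2+\theta^2z^2(1-z).$$

In particular,

$$E_1[\psi_0\chi]=\int\psi_0^2\big(p\dot\chi^2-z\Pi_0\chi^2/D\big).$$

For $q<\frac12$ we have $\Pi_0<0$, so $E_1$ is positive. At $q=1$ we have $\Pi_0=\mu^4(1-z)$, so $E_1<0$ for $\chi=1$. The lowest eigenvalue therefore vanishes at some $q<1$. This confirms analytically the observation of [1] that a marginal mode always occurs in the thermodynamically stable region.

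Let $\psi>0$ be such a mode, and put $R=-\dot\psi/\psi$. Its Wronskian with $\psi_\theta$ obeys

$$p\,\psi\psi_\theta\,(R-R_\theta)=\int_0^z\frac{u\,\Pi_\theta}{D}\,\psi\psi_\theta\,du .$$

The left side vanishes at $z=1$, so $\Pi_\theta$ must take both signs. If it changes sign exactly once, then $R-R_\theta$ has everywhere the sign of $\Pi_\theta(0)$. We use three values of $\theta$.

- For $\theta=0$, $\Pi_0$ is linear and negative at $z=1$. Hence $R\ge R_0$.
- For $\theta=\nu$ we find $\Pi_\nu=(1-z)[\mu^4-3\nu-3\nu(C-1)z+\nu\tau z^2]$. The bracket is convex, so it must be positive at an endpoint. Thus $\mu^4>3\nu$ or $\mu^4>(3C-\tau)\nu$. Since $3C-\tau\ge3\sigma-4\tau\ge2$ for $b_2,b_3\in[\frac12,1]$, we obtain $\nu<\mu^4/2$.
- For $\theta=\mu^4/2$, $\Pi_\theta$ is a cubic with negative leading coefficient. It equals $-\nu<0$ at $z=0$ and $(\theta-\nu)C>0$ at $z=1$. It therefore has a root on each side of $[0,1]$ and exactly one inside. Hence $R\le R_\theta$.

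Altogether,

$$0\le R-R_0\le\frac{\mu^4z}{2D},\qquad 0<\nu<\frac{\mu^4}{2},\qquad \sqrt3-1<q<1,\tag{5}$$

where the last pair of inequalities follows from the second.

### 3.2 Competing modes

If $\mu_2<\mu_1$, then replacing $\mu_2$ by $\mu_1$ in $A_2$ and using $y_2<y_1$ gives

$$V_1-V_2\ge(y_1-y_2)\,[\,2G_3(1-zR_0)-1\,].$$

The bracket is positive, since $D$ times it equals

$$(1-z)^2+(2b_3-1+\sigma-2\mu^2)z(1-z)+(2b_3-1)Cz^2 .$$

The same argument applies to $V_3$. A scalar with a smaller chemical potential is therefore still stable when $\eta_1$ becomes marginal.

The numerical results of [1] show that the off-diagonal modes do not condense earlier either. We rely on this only to identify $T_c$ as the first homogeneous instability of the theory with 20 scalars.

## 4 Landau expansion

Suppose $\mu_1=\dots=\mu_k$, and set $\eta_1=\dots=\eta_k=\epsilon\phi$, with $\phi=z\psi$ the marginal mode. The case $k=1$ is available for all chemical potentials. We write

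$$w=\psi^2,\qquad \int w=1 ,$$

and note that $w$ is decreasing by (5).

The neutral fields change at order $\epsilon^2$. Solving their equations at fixed $T$ and $\mu_I$ leaves the Landau function

$$\Omega-\Omega_{\rm normal}=k\,\big[a(T)\,\epsilon^2+\lambda_k\,\epsilon^4\big]+\dots,\qquad a(T_c)=0 .$$

Appendix A shows that the neutral linear problem is uniquely solvable, and we show below that $a'(T_c)>0$. The branch is then determined order by order in $\epsilon$, and for $\lambda_k\ne0$,

$$T-T_c=-\frac{2\lambda_k}{a'(T_c)}\,\epsilon^2+\dots,\qquad \Omega-\Omega_{\rm normal}=-k\lambda_k\,\epsilon^4+\dots .\tag{6}$$

If $\lambda_k<0$ the branch is retrograde and subdominant. It is also unstable, by which we mean that it is not a local minimum of the Landau function.

### 4.1 A variational bound

Write $Y_I=y_I+\epsilon^2v_I$. The equation from varying $P$ becomes the constraint

$$\sum_I\frac{v_I''}{y_I}=-kS,\qquad S=\phi'^2+\frac{YA_1^2\phi^2}{P^2}.\tag{7}$$

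Let $\Omega_4[v]$ be the $\epsilon^4$ term of (1) after solving the Maxwell equations. Appendix A shows that $k\lambda_k$ is the minimum of $\Omega_4$ subject to (7). Any solution of (7) thus gives an upper bound.

The solution of $v''=-y_1S$ that vanishes at the horizon and tends to a constant $v_\infty$ at the boundary is

$$v=\int_z^1\gamma\,du,\qquad \gamma=\frac1{z^2}\int_0^zu\,w\Big[(1-uR)^2+\frac{\mu^2uG}{D^2}\Big]du .\tag{8}$$

For $k=1$ we take $v_1=v+h_1$, $v_2=b_2h_2$ and $v_3=b_3h_3$, with constant $h_I$. Then

$$\lambda_1\le\Lambda_s+\sum_I\ell_Ih_I+Q[h].\tag{9}$$

To display the coefficients, put

$$\beta=\sigma-1+\mu^2,\qquad \mathcal K=\mu\int_0^z\frac{wG}{D}\,du,\qquad \bar{\mathcal K}=\int\mathcal K,\qquad c=z\Big[\frac{G(1-zR_0)}3-\frac{G_2+G_3}{12}\Big].$$

The self-interaction at fixed horizon values of the $Y_I$ is

$$\begin{aligned}\Lambda_s={}&\int\Big[cw^2+p\gamma^2+\beta zv^2-vwG(1+zR_0)+4\mu zv(\mathcal K-\bar{\mathcal K})+(\mathcal K-\bar{\mathcal K})^2\Big]\\&-4\mu^2\Big(\int zv\Big)^2+\tfrac12v_\infty^2 ,\end{aligned}\tag{10}$$

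and the couplings to the horizon values are

$$\ell_1=v_\infty+(C-1)\int z^2\gamma-\int wG(1-zR_0),\qquad \ell_2=b_2\Big[v_\infty-\int w\,(1-G_3+zG_3R_0)\Big],\tag{11}$$

with $\ell_3$ obtained from $\ell_2$ by $2\leftrightarrow3$.

The supersymmetric hairy solutions of [14] obey $Y_I'=\cosh\eta_I$, which here would mean $\gamma=w/2$. This suggests writing

$$\gamma=\tfrac12w+\Delta,\qquad \bar\Delta=\int\Delta,\qquad v_\infty=\tfrac12+\bar\Delta .$$

Appendix B shows that $\Delta$ is non-negative and small, and that the terms in (10) largely cancel. Set $\kappa=\mu^2/4$ in general, or $\kappa=\mu^2\tau/4$ when $b_2=1$. The estimates are

$$0\le\Delta\le\kappa z,\qquad \bar\Delta\le0.352\,\kappa,\tag{12}$$

$$\Lambda_s\le0.055\,\mu^2+0.03\,\mu^4+\bar\Delta\Big[\frac12+\frac\beta6+\frac\kappa4+\frac{(1+\beta)\bar\Delta}2\Big],\tag{13}$$

$$\ell_2+\ell_3-\ell_1\ge\tfrac{15}{16}\,\tau .\tag{14}$$

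### 4.2 Temperature dependence

Move the background along the normal family, with $\delta\ln b_I=h_I$. As shown in appendix A,

$$\delta a=\sum_I\ell_Ih_I-2e\,\delta\mu_1,\qquad e=\bar{\mathcal K}+2\mu\int zv>0 .\tag{15}$$

A scale transformation has $h=(1,1,1)$ and $\delta\mu_1=\mu/2$, and it preserves $a=0$. Hence $\sum_I\ell_I=\mu e>0$. Using $\gamma\ge w/2$ and $R\ge R_0$ in (11) also gives

$$\ell_2\ge\frac{b_2}2\int\partial_z(zG_3w)=\frac{\tau\,w(1)}2>0,$$

and likewise for $\ell_3$. In the direction (3) of increasing temperature we therefore find

$$\delta a\propto(1+n_2+n_3)\sum_I\ell_I+(n_1-n_2)\ell_2+(n_1-n_3)\ell_3>0 .$$

So $a'(T_c)>0$. The argument applies at every zero of the lowest eigenvalue with $q<1$, so there is exactly one such zero.

## 5 A single condensate

We have $\mu^2\le\tau\le1$, so $\beta\le2$, $\kappa\le\frac14$ and $\bar\Delta\le0.088\,\mu^2$. The bracket in (13) is then below $1.03$, and

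$$\Lambda_s\le0.18\,\tau .$$

Choose $h=\frac12(1,-1,-1)$ in (9). By (14), $\sum_I\ell_Ih_I\le-\frac{15}{32}\tau$. By (2) and (5),

$$Q[h]=\frac{\sigma+(4-5q)\tau}{16}\le\frac{(6-3q)\,\tau}{16}<0.238\,\tau .$$

Adding the three contributions gives, for all chemical potentials,

$$\boxed{\ \lambda_1<-\frac{\tau}{20}<0\ }\tag{16}$$

With (6), this proves the first statement of the introduction. The relaxation of the horizon values lowers the grand potential by more than the self-interaction can raise it.

### 5.1 Fixed charge density

It remains to reconcile (16) with the second order transition found in [2] for $\mu_2=\mu_3=0$. The quartic Landau coefficient depends on the ensemble, as is familiar from bottom-up models [12]. Let $\chi_n=-\partial_\mu^2\Omega_{\rm normal}>0$ at fixed $T$. A Legendre transform gives the coefficient at fixed charge density,

$$\lambda_{\rm can}=\lambda_1+\frac{(\partial_\mu a)^2}{2\chi_n},$$

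which can be positive while $\lambda_1$ is negative.

On the superconducting branch $\Omega=\Omega_{\rm normal}-a^2/4\lambda_1+\dots$, so its charge susceptibility at onset is

$$\chi_s=\chi_n\,\frac{\lambda_{\rm can}}{\lambda_1}.$$

The second order transition of [2] corresponds to $\lambda_{\rm can}>0$. Combined with (16), that numerical result implies $\chi_s<0$. The one-charge superconductor is then locally thermodynamically unstable, even though it has the lower free energy among homogeneous states of the same charge.

## 6 Coincident chemical potentials

When the $k$ largest chemical potentials are equal, the background is invariant under $U(k)\subset SO(6)$. The modes $\phi^{(-)}_{IJ}$ of [1] with $I,J\le k$ become marginal together. They form a complex symmetric matrix $\Phi$, transforming as $\Phi\to\mathcal U\Phi\,\mathcal U^T$.

At second order $\Phi$ sources only singlet and adjoint fields, and by symmetry these obey the same equations as the diagonal neutral fields. The Landau function is therefore

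$$a\,\mathrm{tr}\,\Phi^\dagger\Phi+\lambda_A\,\mathrm{tr}(\Phi^\dagger\Phi)^2+\lambda_B\,(\mathrm{tr}\,\Phi^\dagger\Phi)^2 .$$

By the Takagi factorisation [15], every complex symmetric matrix can be brought to real diagonal form by such a transformation. If $\lambda_A\neq0$, stationarity forces the non-zero diagonal entries to be equal. The branches are then labelled by the rank $j\le k$ of $\Phi$, with

$$\lambda_j=\lambda_A+j\lambda_B .$$

If $\lambda_A=0$, the quartic term is negative in every direction by (16), and all branches are retrograde.

The rank one branch was treated in section 5. The mode $\phi^{(-)}_{12}$ on its own has two equal singular values. The branch that it generates, whose dominance was left open in [1], is thus gauge equivalent to the rank two branch $\eta_1=\eta_2$.

### 6.1 Rank two

Set $b_2=1$ and $b_3=b\in[\frac12,1]$. Then $\tau=b$, $G=G_3$, $D\ge1$ and $C=1+b-\mu^2$. The trial functions $v_1=v_2=v$, $v_3=bh_3$ solve (7) and give

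$$\lambda_2\le\Lambda_s+\Lambda_c+\ell_3h_3+\frac C8h_3^2,\qquad \Lambda_c=\tfrac12v_\infty^2-\tfrac14\int zGw^2-\int vw\,(1-G+zGR_0).\tag{17}$$

Appendix B shows that

$$\Lambda_c\le\frac{\mu^4}{48}+\frac{\bar\Delta+\bar\Delta^2}{2},\qquad \ell_3\ge b\Big(\frac12+\bar\Delta-\frac{3\mu^2}{16}\Big).\tag{18}$$

Taking $h_3=-1$ and using (13),

$$\lambda_2\le\frac{1-3b}8+\Big(\frac{3b}{16}-0.07\Big)\mu^2+0.051\,\mu^4+\bar\Delta\Big[1-b+\frac\beta6+\frac\kappa4+\frac{(2+\beta)\bar\Delta}2\Big].$$

The coefficient of $\mu^2$ is positive. We may therefore use $\mu^2\le b$, together with $\beta\le2b$, $\kappa\le b^2/4$ and $\bar\Delta\le0.088\,b^2$. The last bracket is then at most

$$1-\tfrac23b+\tfrac1{16}b^2+0.088\,b^2(1+b),$$

which is convex and below $0.72$ at both $b=\frac12$ and $b=1$. Hence

$$\lambda_2\le0.125-0.445\,b+0.302\,b^2 .$$

This is also convex, and equals $-0.022$ and $-0.018$ at the two endpoints. For every $\mu_3\le\mu_1=\mu_2$ we conclude that

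$$\boxed{\ \lambda_2<-\frac1{60}<0\ }\tag{19}$$

which proves the second statement.

### 6.2 Rank three

One branch remains. It is the $SO(3)$-invariant solution, which exists only at $\mu_1=\mu_2=\mu_3$. Our estimates are not sharp enough to fix the sign of $\lambda_3$, although this branch is known numerically to be retrograde [2, 6].

Its instability follows without knowing the sign. If $\lambda_3<0$, it is unstable to a change of amplitude. If $\lambda_3\ge0$, then (16) gives $\lambda_B>0$ and $\lambda_A<0$. In that case the Landau function decreases when the three diagonal entries are made unequal at fixed $\mathrm{tr}\,\Phi^\dagger\Phi$. This proves the third statement.

## 7 Discussion

We have shown that the superconducting instability found in [1] never produces a continuous transition in the grand canonical ensemble. The variety of behaviour seen in [2] arises at fixed charge density. At fixed chemical potentials the single-condensate branch is retrograde throughout the phase diagram.

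The temperature $T_c$ is a limit of metastability. Just above it, the rank one branch is a barrier next to the normal phase, of height $a^2/4|\lambda_1|\propto(T-T_c)^2$. Just below it, the Landau function has no minimum at small condensate. This happens at $q<1$, so a plasma cooled from high temperature meets it before the thermodynamic boundary that controls the diffusive instability of [8].

Our analysis is local, and we have not excluded that a branch turns around at large amplitude. Nor have we considered modulated condensates or the remaining fields of the maximal theory. The plasma is known to be metastable to the emission of D3-branes [16], and it would be interesting to see whether the condensate runs away to the same fate.

The method needs only a pointwise enclosure of the marginal mode and positivity in the neutral sector. It may therefore extend to R-charged M2- and M5-branes, where the dependence on the truncation observed in [3] could be examined at general chemical potentials.

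## A Action at quartic order

Expand (1) at $T_c$, with second order shifts $\epsilon^2v_I$, $\epsilon^2\alpha_I$ and $\epsilon^2P_2$ of $Y_I$, $A_I$ and $P$. Higher order shifts do not contribute at order $\epsilon^4$, because the background and $\phi$ solve their equations. Define

$$\rho_I=\mu_Ib_I,\qquad \beta_I=m-(b_J-b_I)(b_K-b_I).$$

Then $\beta_1=\beta$. All $\beta_I$ are positive when $q_I<1$, as one sees by setting $r_+=1$. Moreover,

$$\frac{P}{y_I^2}=\text{linear}-\frac{\beta_I}{y_I}+\frac{\rho_I^2}{y_I^2},\qquad C=b_I^2+\beta_I-\frac{2\rho_I^2}{b_I}.\tag{20}$$

Integrating $Pv_Iv_I''/y_I^2$ by parts, the $\epsilon^4$ term is

$$\begin{aligned}&\Omega_c+\int_0^\infty\!P_2\Big(\sum_I\frac{v_I''}{y_I}+kS\Big)dx+\frac12\Big(\sum_Iv_I(\infty)\Big)^2-\frac C4\Big(\sum_I\frac{v_I(0)}{b_I}\Big)^2\\&+\sum_I\int_0^\infty\Big[\frac{Pv_I'^2}{y_I^2}+\frac{\beta_Iv_I^2}{y_I^3}-\frac{4\rho_I^2v_I^2}{y_I^4}-\frac{4\rho_Iv_I\alpha_I'}{y_I}-y_I^2\alpha_I'^2-2j_I\alpha_I-s_Iv_I\Big]dx .\end{aligned}\tag{21}$$

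The contact term is

$$\Omega_c=k\int cw^2-\frac{k(k-1)}4\int zG_3w^2 .$$

The mode $\eta_1$ contributes $j_1=YA_1\phi^2/P$ and $s_I=\phi^2\,\partial V_1/\partial y_I$, with the derivative taken at fixed $A_1$ and $P$. Explicitly,

$$s_1\,|dx|=wG(1+zR_0)\,dz,\qquad s_2\,|dx|=w\,(1-G_3+zG_3R_0)\,dz,$$

and $s_3$ follows by $2\leftrightarrow3$. Any other condensing modes contribute by permutation.

Put $\mathcal K_I=\int_x^\infty j_I\,dx$ and $\Xi_I=2\rho_Iv_I/y_I+\mathcal K_I$. With $\alpha_I(0)=\alpha_I(\infty)=0$, the Maxwell equations give

$$y_I^2\alpha_I'=e_I-\Xi_I,\qquad e_I=b_I\int_0^\infty\frac{\Xi_I}{y_I^2}\,dx .$$

The terms containing $\alpha_I$ become $\int_0^\infty(\Xi_I-e_I)^2dx/y_I^2$. Together with the constraint (7), this defines $\Omega_4[v]$. Inserting the trial functions and changing variable to $z$ gives (9)–(11) and (17).

**Minimum principle.** The difference of two solutions of (7) obeys $\sum_Iv_I''/y_I=0$. Integrate this equation against $x$ and against $x^2$. In terms of the averages $\bar v_I=2b_I^2\int_0^\infty v_I\,dx/y_I^3$, the results are

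$$\sum_I\frac{v_I(0)}{b_I}=\sum_I\frac{\bar v_I}{b_I},\qquad \sum_Iv_I(\infty)=\sum_I\bar v_I .$$

Using these and (20), the part of $\Omega_4$ that is quadratic in $v_I$ equals

$$Q[\bar v_I/b_I]+\sum_I\int_0^\infty\Big[\frac{Pv_I'^2}{y_I^2}+\frac{\beta_I(v_I-\bar v_I)^2}{y_I^3}\Big]dx .$$

This is positive definite for $q_I<1$. The homogeneous neutral boundary value problem therefore has only the trivial solution. By the Fredholm alternative the sourced problem has a unique solution, and that solution minimises $\Omega_4$.

**Derivation of (15).** Take $k=1$ and the shift $(v,0,0)$, with its associated $\alpha_1$. Add to it an infinitesimal displacement $(b_Ih_I,\delta A_I,\delta P)$ along the normal family, and compute the change of (21) in two ways.

The displacement solves the linearised bulk equations. Its bilinear pairing with the shift therefore reduces to boundary terms, which vanish because $v$ vanishes at the horizon and $\alpha_1$ at both ends. Only the source terms remain, and they equal the change $\delta a$ in $E_1$.

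Alternatively, $\delta P$ drops out by (7), the $h_I$ contribute $\sum_I\ell_Ih_I$, and $\delta A_1$ contributes $-2e_1\int_0^\infty\delta A_1'\,dx=-2e\,\delta\mu_1$. Equating the two results gives (15).

## B Estimates

Let $W(z)=\int_0^zw\,du$. Since $w$ is positive and decreasing, with $W(1)=1$, we have three elementary facts.

**(a)** For $n\ge0$, $\;z^{n+1}w(z)\le(n+1)\int_0^zu^nw\,du\le z^nW(z)$.

**(b)** For any $f$, the integral $\int fw$ lies between the extreme values of the running average $z^{-1}\int_0^zf\,du$. This is because $w$ is a convex combination of normalised step functions. In particular,

$$\int z^2w\le\tfrac13,\qquad \int z(1-z)w\le\tfrac3{16},\qquad \int z^2(1-z)w\le\tfrac{64}{729}.$$

**(c)** We have $\int wW=\frac12$. For increasing $f$, $\int fwW\le\int zf$, by integrating by parts and using $W\ge z$.

### B.1 The function $\Delta$

From (8) and $\partial_z(z^2w/2)=zw(1-zR)$,

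$$z^2\Delta=\int_0^zu\,wN\,du,\qquad D^2N=\mu^2zG-\xi(D-\xi),\qquad \xi=zDR .$$

In the range (5) we have $\xi\le\mu^2/2\le D/2$, so $N$ decreases as $R$ increases. At $R=R_\theta$,

$$\frac{D^2N}{z^2}=\mu^2(\mu^2+\nu z)-\theta(1-z+Cz)+\theta\mu^2z(1-z)+\theta^2z^2 .$$

For $\theta=0$ this is at most $\mu^2\tau$. For $\theta=\mu^4/2$ it is non-negative, since $C\le2$. Using $D^2\ge\tau$, or $D\ge1$ when $b_2=1$, we get $0\le N\le4\kappa z^2$.

Now (a) gives $\Delta\le\kappa z$, and (b) gives

$$\bar\Delta=\int(1-z)wN\le\tfrac{256}{729}\,\kappa .$$

This proves (12).

### B.2 The self-interaction at $\Delta=0$

Let $g=G/D$, which lies in $[\frac13,1]$ by (4). Substituting $\gamma=w/2$ in (10) gives

$$\Lambda_s^0=\int\Big(c+\frac p4\Big)w^2+\int_0^1dz\,w(z)\int_0^zdu\,w(u)\,\big[f_0(u)+\mu^2u\,f_1(u,z)\big],$$

where

$$f_0=\frac14-\frac{G(u)}2+\frac{\beta u^2}4,\qquad f_1=g(u)\Big[z^2-\frac{1+u}2\Big]+g(z)(1-z)\,[2g(u)-u]-\frac{uz^2}2 .$$

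The primitive of $f_0$ is $-B$, with

$$B=\frac p4+\frac{z^3\,[2(\tau+\mu^2)-3\mu^2z]}{12}\ge\frac p4 .$$

Integrating by parts, with $\dot w=-2Rw$ and $pR\ge\mu^2z(1-z)^2$, we find

$$\int_0^zf_0w\,du\le-B(z)w(z)-\frac{\mu^2}2\int_0^zu(1-u)^2w\,du .$$

The coefficient of $w^2$ is now

$$c+\frac p4-B=\frac{\partial_z(zp)}{12}+\frac{z^3[\nu+\mu^2(2-z)]}6-\frac{z^2GR_0}3 .$$

A second integration by parts replaces the first term by $zpR/3$. By (4) and (5), $zpR-z^2GR_0\le\mu^4z^3(1-z)/2$ and $\nu<\mu^4/2$. The coefficient of $w^2$ is therefore at most

$$\frac{\mu^2z^3(2-z)}6+\frac{\mu^4z^3(3-2z)}{12}.\tag{22}$$

The remaining kernel is $\mu^2u$ times

$$\begin{aligned}f_1-\frac{(1-u)^2}2={}&(1-z)^2\Big(1-\frac u2\Big)-\frac{u^2}2\\&-(1-g(u))\Big[(1-z)^2+\frac{1-u}2\Big]-(1-g(z))(1-z)\,[2g(u)-u].\end{aligned}$$

The second line is non-positive. This is clear if $2g(u)\ge u$. Otherwise $g(u)<\frac12$, so its first term is at most $-(1-u)/4$, while its second is at most $\frac29(1-z)$ because $g\ge\frac13$. The kernel is thus at most $\mu^2[u(1-z)^2-u^3/2]$.

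By (a), the $u^3$ term contributes at most $-\mu^2\int z^4w^2/8$. We combine this with (22), which leaves a non-negative coefficient of $w^2$. Applying (a) again gives

$$\Lambda_s^0\le\int\Big[\mu^2\Big(\frac z2-\frac{2z^2}3+\frac{5z^3}{24}\Big)+\mu^4\,\frac{z^2(3-2z)}{12}\Big]wW .$$

The first polynomial has its maximum on $[0,1]$ at $z=(16-\sqrt{76})/15$, where it is below $0.11$. The second is increasing, with first moment $7/240$. By (c),

$$\Lambda_s^0\le0.055\,\mu^2+0.03\,\mu^4 .$$

### B.3 Terms containing $\Delta$

Let $v_0=\frac12\int_z^1w\,du$. Since $\Delta\ge0$, its effect on $-4\mu^2(\int zv)^2$ is negative and may be dropped. The other terms linear in $\Delta$ are $\int\Delta\,\mathcal D$, with

$$\mathcal D=pw+\frac12+\int_0^z\big[2\beta uv_0+4\mu u(\mathcal K-\bar{\mathcal K})-wG(1+uR_0)\big]du .$$

We bound the pieces separately.

- By (b), $2\int_0^zuv_0\,du\le\frac12\int z^2w\le\frac16$.
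- Expressing $\mathcal K-\bar{\mathcal K}$ through $\dot{\mathcal K}\ge0$ gives $\int_0^zu(\mathcal K-\bar{\mathcal K})\,du\le\frac12\int_0^zu(1-u)\dot{\mathcal K}\,du$. That term therefore contributes at most $2\int_0^zu\,wGR_0\,du$.
- We have $pw\le\int_0^z(\dot p-2pR_0)w\,du\le\int_0^zwG(1-uR_0)\,du$. The last step uses $GR_0\le\mu^2(1-z)$, which gives

$$G(1-zR_0)-\dot p+2pR_0\ge(2-\sigma+\mu^2)z+(\tau+2\sigma-2)z^2-2\mu^2z^3\ge0 .$$

Hence $\mathcal D\le\frac12+\frac\beta6$.

The terms quadratic in $\Delta$ are at most $\int p\Delta^2+\frac12(1+\beta)\bar\Delta^2$. Since $D\le1+z$, we have $p\Delta\le\kappa z^2(1-z^2)\le\kappa/4$. This completes the proof of (13).

### B.4 The couplings $\ell_I$ and $\Lambda_c$

From (11),

$$\ell_2+\ell_3-\ell_1=\int w\big[G-(\sigma-2\tau)z-zR_0(G+b_2G_3+b_3G_2)\big]+\int\gamma\,\big[(\sigma-1)(1-z^2)+\mu^2z^2\big].$$

By (4) and (b), the term containing $R_0$ is at least $-3\mu^2\int z(1-z)w\ge-\frac9{16}\mu^2$. Using $\gamma\ge w/2$, the rest is at least $\int fw$, where

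$$f=\frac{\sigma+1}2-2(1-\tau)z+f_2z^2,\qquad f_2=\frac{3-3\sigma+2\tau+\mu^2}2\le\frac32(1-\tau).$$

The running average of $f$ equals

$$\frac{4\tau}3+\frac{\mu^2}6+(1-z)\Big[1-\tau-\frac{f_2(1+z)}3\Big]\ge\frac{4\tau}3+\frac{\mu^2}6 .$$

By (b), the total is at least $\frac43\tau-\frac{19}{48}\mu^2\ge\frac{15}{16}\tau$. This is (14).

Finally, let $b_2=1$. Then $\ell_3=b\,(v_\infty-\int zR_0w)$, and (b) with $D\ge1$ gives the second inequality in (18). For the first, we use

$$W-zGw=2\int_0^z(1-G+uGR)\,w\,du .$$

At $\Delta=0$ this turns the expression for $\Lambda_c$ in (17) into

$$\Lambda_c^0=\frac12\int_0^1dz\,w(z)\int_0^zu\,G\,(R-R_0)\,w\,du\le\frac{\mu^4}{12}\int z^2wW\le\frac{\mu^4}{48},$$

by (4), (5), (a) and (c). Restoring $\Delta\ge0$ raises $\frac12v_\infty^2$ by $\frac12(\bar\Delta+\bar\Delta^2)$ and lowers the last term of $\Lambda_c$. This proves (18).
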